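\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\D}{\mathscr{D}}
\newcommand{\twocat}[1]{\underline{\mathbf{#1}}}
\newcommand{\mc}{\mathcal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\iso}{\cong}
\renewcommand{\subset}{\subseteq}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\dlim}{\operatorname{lim}\nolimits}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ph}{\varphi}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
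\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Sharp bounds for the embedding in prederivators]{Sharp bounds for the embedding of quasicategories in prederivators, and derivators without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact size bounds under which the 2-functor $\mathrm{HO}$ from quasicategories to prederivators is locally faithful, locally full, and locally essentially surjective. For prederivators on homotopy finite categories, these hold when the source is respectively finite, countable, and of size at most $\aleph_1$, and each fails at the next cardinal. In particular, a counterexample conjectured by Arlin does not work. For prederivators on all small categories, $\mathrm{HO}$ is bicategorically fully faithful on locally small quasicategories with a class of objects if and only if the cardinal of the universe is weakly compact. For both choices of diagram shapes, we construct inequivalent stable quasicategories with equivalent derivators, and a strong stable derivator which comes from no quasicategory.
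\end{abstract}

\maketitle

\section{Introduction}

The prederivator $\HO(Q)$ of a quasicategory $Q$ records the homotopy categories $\Ho(Q^J)$ of diagrams in $Q$, as $J$ runs through a chosen 2-category of shapes. It is an object of ordinary 2-category theory, and the theory of derivators rests on the expectation that little is lost in passing to it. One can test this by asking whether morphisms and 2-morphisms of prederivators come from quasicategories, whether $\HO(Q)$ determines $Q$, and whether every sufficiently good derivator has the form $\HO(Q)$.

Positive results are known when the shapes are large enough to exhaust the homotopy theory. Renaudin \cite{Ren} embedded combinatorial model categories in derivators. Arlin \cite{Arl} proved that $\HO$ is bicategorically fully faithful on small quasicategories when all small shapes are allowed, and that it reflects equivalences without any size hypothesis. Fuentes-Keuthan, Kedziorek and Rovelli \cite{FKR} described the image of $\HO$ up to isomorphism. Arlin's thesis \cite{Thesis} and Kaledin's theory of enhanced categories \cite{Kal} contain representability theorems up to equivalence, again under size conditions.

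This leaves out two situations in which derivators are commonly used: large categories with small shapes, and small categories with finite shapes. Arlin expected full faithfulness to fail in both, and for the second he conjectured a counterexample with source $\omega_1$ \cite[Section 6]{Arl}. Kaledin also remarks that finite posets do not seem to suffice \cite[Introduction]{Kal2}.

We settle the embedding question in both situations, and we answer the other two questions negatively. The obstructions are higher derived limits. That these govern such problems is familiar one categorical level down, from the work of Adams \cite{Ada}, Neeman \cite{Nee}, and Christensen, Keller and Neeman \cite{CKN} on Brown representability.

\subsection*{Summary of Results}

For an infinite regular cardinal $\kappa$, let $\twocat{Dia}_\kappa$ be the 2-category of categories whose nerves have fewer than $\kappa$ nondegenerate simplices. For $\kappa=\aleph_0$ this is the 2-category $\twocat{HFin}$ of homotopy finite categories. For $\kappa$ inaccessible it is, up to equivalence, the 2-category $\twocat{Cat}$ of categories small in the universe of rank $\kappa$. We study the functors
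\[\HO_{Q,R}:\Ho(R^Q)\to\twocat{PDER}_\kappa(\HO(Q),\HO(R)),\]
whose target consists of pseudonatural transformations and modifications of prederivators on $\twocat{Dia}_\kappa$.

\emph{First result:} Theorem \ref{thresholds} says that $\HO_{Q,R}$ is faithful if $Q$ has size less than $\kappa$, full if $Q$ has size less than $\max(\kappa,\aleph_1)$, and essentially surjective if $Q$ has size less than $\max(\kappa,\aleph_2)$. All three bounds are sharp for every $\kappa$. Arlin's embedding theorem is the positive part for inaccessible $\kappa$. The case $\kappa=\aleph_0$ disproves his conjecture: the first counterexample to essential surjectivity occurs at $\omega_2$.

\emph{Second result:} Let $\kappa$ be inaccessible. Theorem \ref{compact} says that $\HO$ is bicategorically fully faithful on locally small quasicategories of size at most $\kappa$ exactly when $\kappa$ is weakly compact, and on all locally small quasicategories exactly when $\kappa$ is strongly compact. In particular it is not so for the smallest universe. When weak compactness fails, it is not so even on complete and cocomplete stable quasicategories (Proposition \ref{phantom}).

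\emph{Third result:} For $\twocat{HFin}$ and for $\twocat{Cat}$, Theorem \ref{twomodels} gives inequivalent stable quasicategories, having all limits and colimits of the allowed shapes, whose derivators are equivalent. For $\twocat{HFin}$ they have size $\aleph_2$, which is the least possible.

\emph{Fourth result:} For the same shapes, Theorem \ref{nomodel} gives a strong stable derivator which is not equivalent to $\HO(M)$ for any quasicategory $M$. Triangulated categories without models were found by Muro, Schwede and Strickland \cite{MSS}. Lagkas-Nikolos \cite{Lag} found stable derivators which are not strong, and which therefore have no model. We know of no earlier strong example.

The third and fourth results are theorems of ZFC, but for $\twocat{Cat}$ the examples may have large hom-sets. They can be made locally small if $\mathrm V=\mathrm L$ and $\kappa$ is not weakly compact. We do not know whether $\mathrm V=\mathrm L$ can be omitted from this refinement.

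\emph{Conventions:} We work in ZFC, so all quasicategories are sets, and ``inaccessible'' means uncountable and strongly inaccessible. A simplicial set is \emph{$\kappa$-small} if it has fewer than $\kappa$ nondegenerate simplices. The \emph{size} of a quasicategory is the least number of nondegenerate simplices in a simplicial set Joyal equivalent to it. For inaccessible $\kappa$, a quasicategory is \emph{locally small} if its mapping spaces are equivalent to $\kappa$-small Kan complexes. We identify categories with their nerves and ordinals with posets, and we write $*$ for whiskering. Simply connected spaces are nonempty and connected. Basic facts about quasicategories are taken from \cite{HTT}.

\section{Background on prederivators and derived limits}

We tacitly replace $\twocat{Dia}_\kappa$ by a set of representatives. A \emph{prederivator} is a 2-functor from $\twocat{Dia}_\kappa^\op$ to categories, and $\HO(Q)(J)=\Ho(Q^J)$. A morphism $F:\HO(Q)\to\HO(R)$ consists of functors $F:\Ho(Q^J)\to\Ho(R^J)$ together with natural isomorphisms $F_u:F(Xu)\iso F(X)u$, for $u:J'\to J$. These \emph{constraints} must be compatible with composition and with the 2-cells of $\twocat{Dia}_\kappa$. A modification is a family of natural transformations commuting with the constraints. A morphism which is levelwise an equivalence is an equivalence \cite[Section 3]{Arl}. We will also use the following result.

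\begin{thm}[{\cite[Section 6]{Arl}}]\label{whitehead}
A map $f$ of quasicategories is an equivalence as soon as $\HO(f)$ is an equivalence of prederivators on $\twocat{HFin}$.
\end{thm}

For the definition of a strong stable derivator see \cite{Gro}. Call a quasicategory \emph{$\kappa$-bicomplete} if it has all $\kappa$-small limits and colimits. If $M$ is $\kappa$-bicomplete and stable, then $\HO(M)$ is a strong stable derivator on $\twocat{Dia}_\kappa$, whose adjoints are given by Kan extension in $M$; see \cite{GPS}.

An \emph{inverse system} on a poset $I$ is a functor out of $I^\op$. Unless we say otherwise, its values are rational vector spaces. An inverse system $A$ gives presheaves of spaces $K(A,n)$, with
\[\pi_j\holim K(A,n)=\dlim^{n-j}A\qquad(0\le j\le n)\]
by \cite[Chapter XI]{BK}. Thus a class $c\in\dlim^{n+1}A$ is represented by a map $*\to K(A,n+1)$ of presheaves.

\begin{definition}\label{gerbe}
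Let $Y^c$ be the homotopy fiber product of the maps $c,0:*\to K(A,n+1)$, and let $E^c\to I$ be the right fibration which $Y^c$ classifies.
\end{definition}

The value $Y^c_i$ is a $K(A_i,n)$. The space of sections of $E^c$ is $\holim Y^c$, which is nonempty if and only if $c=0$. Concatenation of paths gives an action of $Y^0=K(A,n)$ on $Y^c$, and acting on any point of $Y^c_i$ gives an equivalence $Y^0_i\to Y^c_i$. For $n\ge2$ we have $\Ho(E^c)\simeq I$, and the mapping space from an object over $i$ to one over $j\ge i$ is a $K(A_i,n-1)$.

Our supply of nonzero classes is the following.

\begin{thm}[Mitchell; Bergfalk and Lambie-Hanson]\label{nonzero}
Let $m\ge1$, and let $\lambda\ge\aleph_{m-1}$ be regular.
\begin{enumerate}[(1)]
\item There is an inverse system $A$ on $\lambda$ with $\dlim^mA\ne0$ whose values have cardinality at most $\lambda$.
\item If $\mathrm V=\mathrm L$ and $\lambda$ is inaccessible but not weakly compact, then $A_\a=\bigoplus_{\xi<\a}\QQ$, with the restriction maps, is such a system. Its values have cardinality less than $\lambda$.
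\end{enumerate}
\end{thm}

\begin{proof}
By \cite{Mit}, the constant system $\QQ$ on $\lambda$ has projective dimension at least $m$. It has a projective resolution whose value at $\a$ is the simplicial chain complex of the poset $[\a,\lambda)$. Let $A$ be the $m$-th syzygy. The canonical class in $\mathrm{Ext}^m(\QQ,A)=\dlim^mA$ is nonzero, since otherwise the preceding syzygy would be projective. This gives (1). Part (2) is proved in \cite[Sections 2.4 and 3.3]{BLH}, where the group is written $\mathrm H^m(\mc U_\lambda,\mc D_\QQ)$.
\end{proof}

\section{The basic construction}

In this section we show that a morphism $\HO(Q)\to\HO(R)$ amounts to a family of maps on the $\kappa$-small pieces of $Q$, compatible at the level of homotopy categories.

\begin{definition}
Let $S$ be a simplicial set and $R$ a quasicategory. The category $\Loc(S,R)$ of \emph{local maps} is the pseudo-limit of the categories $\Ho(R^K)$ over the $\kappa$-small simplicial subsets $K\subset S$. An object is a family of maps $f_K:K\to R$ with isomorphisms $\ph_{KL}:f_L|_K\iso f_K$ in $\Ho(R^K)$, for $K\subset L$, satisfying the cocycle condition. A morphism is a compatible family of morphisms. We write $\rho:\Ho(R^S)\to\Loc(S,R)$ for restriction.
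\end{definition}

The pseudo-limit may be computed, up to equivalence, on any cofinal directed family of subsets.

\begin{prop}\label{local}
For all quasicategories $Q$ and $R$ there is an equivalence
\[\Theta:\Loc(Q,R)\to\twocat{PDER}_\kappa(\HO(Q),\HO(R))\]
with $\Theta\rho=\HO_{Q,R}$.
\end{prop}

As in \cite{Arl} and \cite{Thesis}, the idea is to present simplicial sets as localizations of categories. The category of simplices used there, following Joyal and Stevenson \cite{Ste}, is infinite, so we need a substitute.

\subsection*{Covers}

\begin{definition}
A map $p:X\to K$ of simplicial sets is a \emph{cover} if the following holds for every map $L\to K$ and every quasicategory $R$. The functor $R^L\to R^{X\times_KL}$ is an equivalence onto the full subcategory of maps which invert all edges lying over degenerate edges of $L$.
\end{definition}

These are Lurie's universally localizing morphisms. They are stable under base change, and they are weak homotopy equivalences. The next lemma is essentially \cite[Tags 02MD and 02MU]{Ker}; we give a proof which also bounds the cardinality.

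\begin{lemma}\label{covers}
Every simplicial set $K$ has a cover $p:P\to K$ by a poset. It can be chosen finite if $K$ is finite, and otherwise of the same cardinality as $K$.
\end{lemma}

\begin{proof}
Let $N\le\omega$, and read $[\omega]$ as the set of natural numbers. Let $D_N(K)$ be the poset of pairs $(S,x)$, with $S\subset[N]$ finite and nonempty and $x:\Delta^S\to K$, ordered by restriction. Define $p:D_N(K)\to K$ by sending a chain $(S_0,x_0)\le\dots\le(S_k,x_k)$ to the restriction of $x_k$ along $i\mapsto\max S_i$. It suffices to show that $p$ is a cover when $\dim K\le N$.

The nerve of $D_N(K)$, as a functor of $K$, preserves colimits and monomorphisms. Covers are stable under coproducts, unions of chains and pushouts along monomorphisms, because base change preserves these colimits and $R^{(-)}$ turns them into homotopy limits; see \cite[Section 6.3.6]{Ker}. By skeletal induction we may take $K=[n]$ with $n\le N$. Since $D_\omega=\bigcup_ND_N$, we may also take $N$ finite.

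It is now enough to find a section $s$ of $p$ and a zigzag of inequalities from $\id$ to $sp$ through monotone self-maps of $D_N([n])$ over $[n]$. Indeed, after any base change, the components of these natural transformations lie over degenerate edges, and so $s^*$ is inverse to $p^*$ on the relevant subcategory.

Order $T=[N]\times[n]$ by declaring $(a,i)<(b,j)$ when $a<b$ and $i\le j$. Then $D_N([n])$ is the poset of nonempty chains in $T$. The formulas
\[\mu(a,i)=(\max(a,i),i),\qquad \nu(a,i)=(i,i)\]
define monotone self-maps of $T$ over $[n]$, and $\id\le\mu\ge\nu$. Two comparable monotone maps $g\le g'$ are joined by a sequence of monotone maps in which neighbors differ at one point: repeatedly raise $g$ to $g'$ at a maximal point of disagreement. If $g\le g'$ differ at one point and $C$ is a chain, then $g(C)\cup g'(C)$ is a chain. This gives a zigzag
\[g(C)\subset g(C)\cup g'(C)\supseteq g'(C)\]
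of monotone maps over $[n]$. Hence the identity is connected to $C\mapsto\nu(C)$. Finally $\nu(C)\subset sp(C)$, where $s(m)=\{(0,0),\dots,(m,m)\}$.
\end{proof}

\subsection*{Morphisms of prederivators are local maps}

For each $\kappa$-small $K$ fix a cover $p_K:P_K\to K$ with $P_K\in\twocat{Dia}_\kappa$. Given $X:J\to K$ with $J\in\twocat{Dia}_\kappa$, the simplicial set $J\times_KP_K$ is $\kappa$-small. The two components $q:P\to J$ and $u:P\to P_K$ of its chosen cover will be called the \emph{refinement} of $X$. We have $Xq=p_Ku$. Since $q$ is a composite of two covers, $q^*:\Ho(R^J)\to\Ho(R^P)$ is fully faithful.

\begin{lemma}\label{glue}
Let $K$ be $\kappa$-small and let $a,b:K\to R$. Suppose given morphisms $\xi_X:aX\to bX$ in $\Ho(R^J)$, for all $X:J\to K$ with $J\in\twocat{Dia}_\kappa$, such that $\xi_X*v=\xi_{Xv}$ for every functor $v$. Then there is a unique $\xi:a\to b$ in $\Ho(R^K)$ with $\xi*X=\xi_X$ for all $X$.
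\end{lemma}

\begin{proof}
There is a unique $\xi$ with $\xi*p_K=\xi_{p_K}$. If $(q,u)$ is the refinement of $X$, then
\[\xi*X*q=\xi_{p_K}*u=\xi_{Xq}=\xi_X*q,\]
and $q^*$ is faithful.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $f$ be a local map. A diagram $X:J\to Q$ has $\kappa$-small image $K$, and we put $\Theta f(X)=f_KX$. For $L\supseteq K$, the isomorphism $\ph_{KL}$ identifies this with $f_LX$. These identifications are transitive, and we suppress them. Edges and 2-simplices of $Q^J$ also have $\kappa$-small image in $Q$, so $\Theta f$ is a functor on $\Ho(Q^J)$. The identifications supply its constraints. They respect a 2-cell $\a$ between functors $J'\to J$, because $X*\a$ is represented by the composite of $X$ with the corresponding functor $J'\times[1]\to J$. In the same way morphisms of local maps give modifications, and $\Theta\rho=\HO_{Q,R}$.

A modification $\Theta f\to\Theta g$ gives, for each $K$, a family as in Lemma \ref{glue}, and hence a unique morphism $f_K\to g_K$. By uniqueness these commute with the $\ph_{KL}$. So $\Theta$ is fully faithful.

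Now let $F:\HO(Q)\to\HO(R)$ be a morphism, and let $K\subset Q$ be $\kappa$-small. An edge $e$ of $P_K$ is a 2-cell between two functors $[0]\to P_K$. As $F$ respects 2-cells, $F(p_K)*e$ is conjugate to $F(p_K*e)$. Thus $F(p_K)$ inverts the edges lying over degenerate edges of $K$, and we may choose
\[f_K:K\to R\qquad\text{and}\qquad\sigma_K:f_Kp_K\iso F(p_K).\]
Let $X:J\to K$. For any functors $q':P'\to J$ and $u':P'\to P_K$ in $\twocat{Dia}_\kappa$ with $Xq'=p_Ku'$, the isomorphism $\sigma_K$ and the constraints of $F$ give an isomorphism
\[\tau(q',u'):\quad f_KXq'=f_Kp_Ku'\iso F(p_K)u'\iso F(p_Ku')=F(Xq')\iso F(X)q'.\]
Coherence of the constraints gives $\tau(q',u')*w=\tau(q'w,u'w)$. Define $\theta_{K,X}:f_KX\iso F(X)$ by requiring $\theta_{K,X}*q=\tau(q,u)$ for the refinement $(q,u)$ of $X$. We claim that
\begin{equation}\label{allpairs}
\theta_{K,X}*q'=\tau(q',u')\qquad\text{for every pair }(q',u').
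\end{equation}
To see this, cover the fiber product of $P'$ and $P$ over $J\times_KP_K$ by a $\kappa$-small poset $P''$. The projection $w:P''\to P'$ is a composite of two covers, and $(q'w,u'w)$ factors through $(q,u)$. So \eqref{allpairs} holds after applying the faithful functor $w^*$.

Given $v:J'\to J$, let $(q',u')$ be the refinement of $Xv$. Applying \eqref{allpairs} to the pair $(vq',u')$ for $X$, and using faithfulness of $q'^*$, we obtain
\begin{equation}\label{restrict}
\theta_{K,X}*v=F_v\circ\theta_{K,Xv}.
\end{equation}
For $K\subset L$, the family $\theta_{K,X}^{-1}\circ\theta_{L,X}$ therefore satisfies the hypothesis of Lemma \ref{glue}, as does its inverse. We get isomorphisms $\ph_{KL}:f_L|_K\iso f_K$, which satisfy the cocycle condition by uniqueness. So $f$ is a local map, and we have isomorphisms $\theta_X:\Theta f(X)\iso F(X)$ commuting with the constraints.

It remains to check that $\theta_X$ is natural in $X$. Every morphism of $\Ho(Q^J)$ has the form $H*\a$, where $H:J\times[1]\to Q$ and $\a:i_0\Rightarrow i_1$ is the 2-cell between the two inclusions of $J$. Both $\Theta f$ and $F$ respect $\a$. By \eqref{restrict}, the square to be checked is then the naturality square of $\a^*:i_0^*\Rightarrow i_1^*$ at $\theta_H$, which commutes.
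\end{proof}

\section{The embedding for quasicategories of bounded size}

Here $\kappa$ is any infinite regular cardinal.

\begin{thm}\label{thresholds}
Let $Q$ and $R$ be quasicategories. The functor $\HO_{Q,R}$ is
\begin{enumerate}[(1)]
\item faithful if $Q$ has size less than $\kappa$;
\item full if $Q$ has size less than $\max(\kappa,\aleph_1)$;
\item essentially surjective if $Q$ has size less than $\max(\kappa,\aleph_2)$.
\end{enumerate}
In each case, if $\lambda$ is the stated bound, the conclusion fails for the ordinal $Q=\lambda$ and some $R$ of size $\lambda$.
\end{thm}

We record two consequences before the proof.

\begin{cor}
Over $\twocat{HFin}$, every morphism $\HO(\omega_1)\to\HO(R)$ is isomorphic to $\HO(f)$ for some $f:\omega_1\to R$, and so to a strict morphism. Hence the conjecture of \cite[Section 6]{Arl}, that a certain morphism out of $\HO(\omega_1)$ is not isomorphic to a strict one, is false.
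\end{cor}

\begin{cor}\label{determine}
If $Q$ has size less than $\max(\kappa,\aleph_2)$ and $\HO(Q)\simeq\HO(R)$, then $Q\simeq R$.
\end{cor}

\begin{proof}
The equivalence is isomorphic to some $\HO(f)$, and Theorem \ref{whitehead} applies.
\end{proof}

By Proposition \ref{local}, we may replace $\HO_{Q,R}$ by $\rho$. The positive statements come from extending maps along chains, in the manner of Goblot's vanishing theorem for derived limits \cite{Gob}.

\begin{lemma}\label{extend}
Let $R$ be a quasicategory.
\begin{enumerate}[(1)]
\item Let $K\subset L$, $g:K\to R$ and $f:L\to R$. Every isomorphism $g\iso f|_K$ in $\Ho(R^K)$ is the restriction of an isomorphism $g'\iso f$, where $g'$ extends $g$.
\item If $S$ is the union of simplicial subsets $S_0\subset S_1\subset\cdots$, then the functor from $\Ho(R^S)$ to the pseudo-limit of the $\Ho(R^{S_n})$ is full and essentially surjective.
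\end{enumerate}
\end{lemma}

\begin{proof}
Restriction $R^L\to R^K$ is an isofibration. This is (1), and applying it successively gives essential surjectivity in (2). If $\xi$ is a morphism of $\Ho(R^L)$, then any edge representing $\xi|_K$ extends to an edge representing $\xi$, by lifting an inner 2-horn. Applying this successively gives fullness.
\end{proof}

The counterexamples come from the next observation.

\begin{lemma}\label{detect}
Let $I$ be a $\kappa$-directed poset, and let $E\to I$ be a right fibration with simply connected fibers and with space of sections $\Gamma$. If $\HO_{I,E}$ is faithful, then all fundamental groups of $\Gamma$ vanish. If it is full, then $\Gamma$ has at most one component. If it is essentially surjective, then $\Gamma$ is nonempty.
\end{lemma}

\begin{proof}
For a subposet $K\subset I$, the Kan complex $\Gamma(K)$ of sections over $K$ is a fiber of $E^K\to I^K$. Since $I^K$ is a poset, $\Gamma(K)$ is a full subcategory of $E^K$, closed under isomorphism. The $\kappa$-small subposets $K$ having a greatest element are cofinal among the $\kappa$-small simplicial subsets of $I$. For these, $\Gamma(K)$ is equivalent to a fiber of $E$, so that $\Ho(\Gamma(K))$ is a contractible groupoid. The local maps lying over $\id_I$ therefore form a contractible groupoid, which is full and closed under isomorphism in $\Loc(I,E)$. Its preimage under $\rho$ is the fundamental groupoid of $\Gamma$.
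\end{proof}

\begin{proof}[Proof of Theorem \ref{thresholds}]
The statements are invariant under equivalence of $Q$. We first show that $\rho$ is an equivalence when $Q$ has size less than $\kappa$. If $\kappa$ is uncountable, we may take $Q$ to be $\kappa$-small, and there is nothing to prove. If $\kappa=\aleph_0$, we may take $Q$ to be built from a finite $S$ by the small object argument for inner horns. The finite subsets $L\subset Q$ obtained from $S$ by finitely many horn attachments are cofinal and directed, and all the restrictions $\Ho(R^Q)\to\Ho(R^L)\to\Ho(R^S)$ are equivalences. So again $\rho$ is an equivalence.

Next, $\rho$ is full and essentially surjective for every countable simplicial set $S$. For $\kappa=\aleph_0$ this is Lemma \ref{extend}(2), and otherwise $S$ is $\kappa$-small. We have now proved (1) and (2), and also (3) except when $\kappa\le\aleph_1$ and $Q$ has size $\aleph_1$.

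In that case write $Q$ as the union of a continuous chain $(S_\a)_{\a<\omega_1}$ of countable simplicial subsets with $S_0$ empty. Fix a local map $f$. We construct maps $g_\a:S_\a\to R$ and isomorphisms $\psi_\a:\rho(g_\a)\iso f|_{S_\a}$, each pair restricting to all the earlier ones.

For the successor step, the countable case gives $g':S_{\a+1}\to R$ and $\psi':\rho(g')\iso f|_{S_{\a+1}}$. By fullness, the isomorphism $(\psi'|_{S_\a})^{-1}\psi_\a$ equals $\rho(e)$ for some $e:g_\a\to g'|_{S_\a}$. This $e$ is invertible at each vertex, hence invertible. Lemma \ref{extend}(1) extends it to $e':g_{\a+1}\iso g'$, and we put $\psi_{\a+1}=\psi'\rho(e')$.

At a limit ordinal $\delta\le\omega_1$, let $g_\delta$ be the union of the $g_\a$. If $\kappa=\aleph_0$ or $\delta=\omega_1$, every $\kappa$-small subset of the union lies in an earlier stage, so the $\psi_\a$ assemble to $\psi_\delta$. If $\kappa=\aleph_1$ and $\delta<\omega_1$, then $\Loc(S_\delta,R)\simeq\Ho(R^{S_\delta})$. Fullness in Lemma \ref{extend}(2), along a cofinal sequence in $\delta$, then provides a morphism $\psi_\delta$ restricting to all the $\psi_\a$. It is invertible because it is so at each vertex. The pair obtained at $\delta=\omega_1$ proves (3).

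For sharpness let $m\in\{1,2,3\}$ and $\lambda=\max(\kappa,\aleph_{m-1})$. Choose $A$ on $\lambda$ with $\dlim^mA\ne0$, by Theorem \ref{nonzero}(1), and use Definition \ref{gerbe} with $n=2$. The space of sections of $E^0$ has $\pi_1=\dlim^1A$ and $\pi_0=\dlim^2A$. For $m=1,2$ take $R=E^0$. For $m=3$ take $R=E^c$ with $0\ne c\in\dlim^3A$, which has no section. Lemma \ref{detect} gives the required failure in each case.
\end{proof}

\section{The embedding for locally small quasicategories}

In this section $\kappa$ is inaccessible. Recall that $\kappa$ is \emph{weakly compact} if every tree of height $\kappa$ with levels of cardinality less than $\kappa$ has a cofinal branch. It is \emph{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. The least inaccessible is neither \cite{Kan}.

\begin{thm}\label{compact}
\leavevmode
\begin{enumerate}[(1)]
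\item The 2-functor $\HO$ is bicategorically fully faithful on locally small quasicategories of size at most $\kappa$ if and only if $\kappa$ is weakly compact.
\item It is bicategorically fully faithful on all locally small quasicategories if and only if $\kappa$ is strongly compact.
\end{enumerate}
In either case, if the condition on $\kappa$ fails then $\HO$ is not even locally faithful on the class in question.
\end{thm}

Bergfalk and Lambie-Hanson \cite[Section 3.1]{BLH} used the same large cardinals to prove vanishing theorems for the cohomology of ordinals. We use them in the following standard form. A \emph{$\kappa$-system} is an inverse system of nonempty sets of cardinality less than $\kappa$, indexed by a $\kappa$-directed poset. A \emph{thread} is an element of its limit.

\begin{lemma}\label{threads}
The cardinal $\kappa$ is weakly compact if and only if every $\kappa$-system on a poset of cardinality at most $\kappa$ has a thread. It is strongly compact if and only if every $\kappa$-system has a thread.
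\end{lemma}

\begin{proof}
A $\kappa$-directed poset of cardinality at most $\kappa$ has a greatest element or a cofinal chain of type $\kappa$. A $\kappa$-system on $\kappa$ is the same as a tree of the kind above, and threads are cofinal branches. This proves the first claim.

Let $\kappa$ be strongly compact, and let $T$ be a $\kappa$-system on $I$. Choose elements $t_j\in T_j$ and a $\kappa$-complete ultrafilter on $I$ containing all the sets $\{j:j\ge i\}$. For each $i$, the image of $t_j$ in $T_i$ is constant on a member of the ultrafilter, and these constants form a thread.

Conversely, let $\mc F$ be a $\kappa$-complete filter on a set $X$. A family $\mc S$ of fewer than $\kappa$ subsets of $X$ generates a partition into fewer than $\kappa$ pieces. Let $T_{\mc S}$ consist of the pieces whose complements are not in $\mc F$. This is a $\kappa$-system. Given a thread, the sets containing one of its pieces form a $\kappa$-complete ultrafilter extending $\mc F$.
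\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Assume the condition on $\kappa$, and in case (1) take $Q$ to have at most $\kappa$ simplices. By Lemma \ref{threads}, every $\kappa$-system indexed by the $\kappa$-small subsets $K\subset Q$ has a thread. Replace $R$ by a minimal model. Then every full subcategory of $R$ on fewer than $\kappa$ vertices is $\kappa$-small \cite[Proposition 5.4.1.2]{HTT}. Hence there are fewer than $\kappa$ maps from a $\kappa$-small simplicial set to $R$ with prescribed values on vertices.

Suppose that two parallel edges of $R^Q$ have the same image under $\rho$. The sets of homotopies $K\times\Delta^2\to R$ between their restrictions form a $\kappa$-system, and a thread is a homotopy between the edges. So $\rho$ is faithful.

Given a morphism $\xi:\rho(f)\to\rho(g)$, the sets of edges $K\times\Delta^1\to R$ representing $\xi_K$ form a $\kappa$-system. A thread is an edge lifting $\xi$. So $\rho$ is full.

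Given a local map $f$, put $r_x=f_{\{x\}}(x)$ for each vertex $x$ of $Q$. Let $T_K$ be the set of pairs $(g,\psi)$, where $g:K\to R$ satisfies $g(x)=r_x$ for all vertices $x$ of $K$, and $\psi:g\iso f_K$ in $\Ho(R^K)$. It is nonempty by Lemma \ref{extend}(1), applied to the inclusion of the vertices of $K$. The maps $(g,\psi)\mapsto(g|_K,\ph_{KL}\circ\psi|_K)$ make these sets a $\kappa$-system, by the cocycle condition. A thread is a map $g:Q\to R$ with an isomorphism $\rho(g)\iso f$. So $\rho$ is essentially surjective.

If the condition on $\kappa$ fails, take a $\kappa$-system $T$ on a poset $I$ with no thread. In case (1) we may take $I=\kappa$. Form the exact sequence of inverse systems
\[0\to A\to\QQ[T]\to\QQ\to0,\]
where $\QQ[T]$ is free on $T$ and the last map sums coefficients. We claim that $\lim\QQ[T]=0$. The cardinality of the support of a thread of $\QQ[T]$ is a monotone function $I\to\mathbb N$. As $I$ is $\aleph_1$-directed, it is constant above some $i_0$, and there the transition maps are bijections between supports. A nonzero thread would thus give a thread of $T$, which proves the claim.

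It follows that $\dlim^1A\ne0$. Take $E^0\to I$ as in Definition \ref{gerbe}, with $n=2$. Both $I$ and $E^0$ are locally small, and in case (1) both have size $\kappa$. By Lemma \ref{detect}, $\HO_{I,E^0}$ is not faithful.
\end{proof}

\section{Derivators with two models and with none}

In this section $\kappa$ is either $\aleph_0$ or inaccessible.

\begin{thm}\label{twomodels}
There are inequivalent $\kappa$-bicomplete stable quasicategories $Q$ and $R$, of size $\max(\kappa,\aleph_2)$, such that $\HO(Q)\simeq\HO(R)$. If $\mathrm V=\mathrm L$ and $\kappa$ is inaccessible but not weakly compact, they can be taken locally small.
\end{thm}

\begin{thm}\label{nomodel}
There is a strong stable derivator $\D$ on $\twocat{Dia}_\kappa$, with values of size at most $\max(\kappa,\aleph_3)$, which is not equivalent to $\HO(M)$ for any quasicategory $M$. If $\mathrm V=\mathrm L$ and $\kappa$ is inaccessible but not weakly compact, its values can be taken locally small.
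\end{thm}

The size in Theorem \ref{twomodels} is optimal, by Corollary \ref{determine}. Together with Theorem \ref{compact}, we also get the following.

\begin{cor}
Assume $\mathrm V=\mathrm L$ and let $\kappa$ be inaccessible. Locally small $\kappa$-bicomplete stable quasicategories of size at most $\kappa$ are determined by their derivators if and only if $\kappa$ is weakly compact.
\end{cor}

The proofs have three steps. We build a functor $\Phi$ taking quasicategories over an ordinal $\lambda$ to stable quasicategories. We apply it to a nonzero class in $\dlim^3$ to prove Theorem \ref{twomodels}. We then apply it to a family built from a nonzero class in $\dlim^4$ to prove Theorem \ref{nomodel}.

From now on, fiber products are homotopy fiber products. We write $\Map$ for the space of functors, $|W|$ for the classifying space of $W$, and $h_2W$ for the result of truncating the mapping spaces of $W$ to 1-types. If $W$ lies over $\lambda$, then $W_{\le\a}$, $W_{\ge\a}$ and $W_{[\a,\b]}$ are the full subcategories over the indicated intervals. We take $\lambda=\kappa$ if $\kappa$ is inaccessible, and $\lambda$ regular and uncountable if $\kappa=\aleph_0$.

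\subsection*{A stable envelope}

Fix a rational vector space $B$ of countably infinite dimension. Given a simplicial category $\mc E$ with a functor $\pi:\mc E\to\lambda$, define a category $\mc A$, enriched in simplicial vector spaces and with the same objects, by
\[\mc A(x,y)=\QQ[\mc E(x,y)]\oplus B.\]
On the first summands, composition is linearized from $\mc E$. Two elements of $B$ compose to zero. A simplex of $\mc E(x,x')$ acts on $B$, from either side, by the identity if $\pi x=\pi x'$ and by zero otherwise. This is associative because a composite in $\lambda$ is an identity only when both factors are. The purpose of $B$ is to make the representable modules recognizable, in Lemma \ref{rigid}.

Take the stable quasicategory of perfect modules over the dg category associated to $\mc A$. This construction sends Dwyer--Kan equivalences over $\lambda$ to equivalences. It therefore defines a functor $E\mapsto\Perf(E)$ on the $\infty$-category of quasicategories over $\lambda$. The representable modules give a natural functor $\eta:E\to\Perf(E)$, and the mapping space from $\eta x$ to $\eta y$ is $\mc A(x,y)$.

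If $\kappa=\aleph_0$, put $\Phi E=\Perf(E)$. If $\kappa$ is inaccessible, write $M^+$ for the subcategory of $\kappa$-compact objects in $\Ind(M)$, and put
\[\Phi E=\Big(\big((\Perf(E)^+)^\op\big)^+\Big)^\op.\]
In both cases $\Perf(E)$ is a full subcategory of $\Phi E$. When $\Ho(E)$ is equivalent to a poset $P$, we define
\[E^\natural=\Phi E\times_{\Ho(\Phi E)}P\]
using $\Ho(\eta)$. Then $\eta$ factors through $E^\natural$.

\begin{lemma}\label{envelope}
\leavevmode
\begin{enumerate}[(1)]
\item $\Phi E$ is stable and $\kappa$-bicomplete. For $f:E\to E'$ over $\lambda$, the functor $\Phi f$ preserves $\kappa$-small limits and colimits, and is fully faithful if $f$ is. The essential images of the $\Phi(E_{\le\a})$ exhaust $\Phi E$.
\item If $E$ has size at most $\lambda$, or is locally small, then the same holds for $\Phi E$.
\item Any equivalence $\Phi E\simeq\Phi E'$ restricts to an equivalence $\Perf(E)\simeq\Perf(E')$.
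\item Suppose that $\Ho(E)$ is equivalent to a poset, and that each nonempty mapping space of $E$ is a $K(G,1)$ with $G$ a rational vector space. Then $E\to h_2E^\natural$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=\aleph_0$, parts (1)--(3) follow from the fact that a perfect module is built from finitely many representables by shifts, cones and retracts.

Let $\kappa$ be inaccessible, and let $M$ be stable and idempotent complete. Then $M^+$ is stable and has $\kappa$-small colimits. Its objects are the retracts of $\kappa$-small filtered colimits of objects of $M$. An exact functor $g$ induces a functor $g^+$ which preserves $\kappa$-small colimits and is fully faithful if $g$ is. If $M$ has $\kappa$-small products, then in $\Ind(M)$ we have
\[\prod_{i}\colim_{j\in J_i}m_{ij}\simeq\colim_{(j_i)\in\prod_i J_i}\ \prod_i m_{ij_i}\]
for fewer than $\kappa$ filtered categories $J_i$, as one checks by mapping in from objects of $M$. If the $J_i$ are $\kappa$-small, so is their product. Hence $M^+$ has $\kappa$-small products, and $g^+$ preserves them if $g$ does.

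Apply these remarks first to $\Perf(E)$ and then to $(\Perf(E)^+)^\op$. This gives (1); the last assertion holds because fewer than $\kappa$ ordinals below $\lambda$ have an upper bound. Mapping spaces in $M^+$ are retracts of $\kappa$-small limits of $\kappa$-small filtered colimits of those of $M$. Since $\kappa$ is inaccessible, (2) follows by counting. Finally, $M\subset M^+$ consists of the objects $X$ for which mapping out of $X$ preserves $\kappa$-small filtered colimits. Using this twice gives (3).

For (4), let $E(x,y)=K(G,1)$. The corresponding mapping space of $E^\natural$ is one component of $\QQ[E(x,y)]\oplus B$. Its fundamental group is $H_1(E(x,y);\QQ)=G$, and $\eta$ induces the Hurewicz isomorphism.
\end{proof}

Let $\mc P(E)\subset\Perf(E)$ be the full subcategory of representables. The next argument is modelled on the uniqueness, up to shift, of silting objects over a local algebra; compare \cite{AI}.

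\begin{lemma}\label{rigid}
Suppose that $E\to\lambda$ and $E'\to\lambda$ induce equivalences on homotopy categories. If $\Phi E\simeq\Phi E'$, then $\mc P(E)\simeq\mc P(E')$.
\end{lemma}

\begin{proof}
Choose a model of $E$ whose objects are the ordinals below $\lambda$. Call $X\in\Perf(E)$ \emph{positive} if its endomorphism spectrum has no negative homotopy groups. We show that the positive objects are exactly the shifts of finite sums of representables. Such objects are certainly positive.

Let $X$ be positive. Perfect modules commute with filtered colimits of dg categories, so $X$ is defined using a finite set $F$ of objects and a finite-dimensional subspace $B'\subset B$. Write $B=B'\oplus B''$. Let $\Lambda$ be the dg algebra of endomorphisms of $\bigoplus_{x\in F}\eta x$, and let $\Lambda'\subset\Lambda$ be the subalgebra obtained by replacing $B$ with $B'$. Then $X=X'\otimes_{\Lambda'}\Lambda$ for a perfect $\Lambda'$-module $X'$; all tensor products are derived.

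Both algebras are connective and are augmented to $S=\QQ^F$. As $\Lambda'$-bimodules,
\[\Lambda=\Lambda'\oplus(S\otimes_\QQ B''\otimes_\QQ S).\]
Put $t=X\otimes_\Lambda S$, a complex with finite-dimensional total homology. The endomorphism complex of $X$ is $\mathrm{RHom}_{\Lambda'}(X',X'\otimes_{\Lambda'}\Lambda)$, and so it has the direct summand $t\otimes B''\otimes t^*$. As $B''\ne0$, positivity forces the homology of $t$ into a single degree. After shifting we take this degree to be zero.

The kernel $\mathfrak r$ of $H_0\Lambda\to S$ is nilpotent, because $F$ is a finite chain and $B$ has square zero. If a bounded below module $N$ has lowest nonzero homology $H_m$, then $H_m(N\otimes_\Lambda S)=H_m/H_m\mathfrak r\ne0$. Hence $X$ is connective and $H_0X\to H_0t$ is onto. Lifting a basis of each component of $H_0t$ gives a map to $X$ from a finite sum of representables, whose cone is killed by $-\otimes_\Lambda S$. The cone is therefore zero, as claimed.

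By Lemma \ref{envelope}(3) we have an equivalence $\Psi:\Perf(E)\to\Perf(E')$. Each $\eta x$ is positive, and is indecomposable because its endomorphism ring $\QQ\oplus B$ is local. So $\Psi\eta x\iso\eta x'[n_x]$ for some $x'$ and $n_x$. The object $\eta x'[n_x]\oplus\eta y'[n_y]$ is positive, and $B$ gives nonzero maps in both directions between $\eta x'$ and $\eta y'$. Hence $n_x=n_y$. After a shift, $\Psi$ thus carries $\mc P(E)$ into $\mc P(E')$. The same argument for $\Psi^{-1}$ finishes the proof.
\end{proof}

\subsection*{Two models}

Let $A$ be an inverse system on $\lambda$, let $c\in\dlim^3A$, and form $E^0$ and $E^c$ with $n=2$. Through the action $E^0\times_\lambda E^c\to E^c$, a section of $E^c$ over an initial segment of $\lambda$ determines an equivalence from $E^0$ to $E^c$ over that segment. Sections over $[0,\a]$ form the space $Y^c_\a$. Applying $\Phi$, we get maps
\begin{equation}\label{action}
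Y^c_\a\to\Map(\Phi(E^0_{\le\a}),\Phi E^c),
\end{equation}
natural in $\a$. Each functor in the image is an equivalence onto the essential image of $\Phi(E^c_{\le\a})$.

\begin{proof}[Proof of Theorem \ref{twomodels}]
Let $\lambda=\max(\kappa,\aleph_2)$, and choose $A$ and $c\ne0$ by Theorem \ref{nonzero}, using part (2) for the locally small statement. Put $Q=\Phi E^0$ and $R=\Phi E^c$. These have the required size, limits and colimits by Lemma \ref{envelope}. Let $Q_\a\subset Q$ and $R_\a\subset R$ be the essential images of $\Phi(E^0_{\le\a})$ and $\Phi(E^c_{\le\a})$.

The spaces $Y^c_\a$ are simply connected, so the pseudo-limit of their fundamental groupoids is nonempty. By \eqref{action}, we obtain equivalences $e_\a:Q_\a\to R_\a$ and isomorphisms $e_\b|_{Q_\a}\iso e_\a$ in $\Ho(R^{Q_\a})$ satisfying the cocycle condition. Every $\kappa$-small subset of $Q$ lies in some $Q_\a$, so these data define a local map $e$. On $\Ho(Q_\a^J)$, the morphism $\Theta e$ is isomorphic to composition with $e_\a$. The full subcategories $\Ho(Q_\a^J)$ and $\Ho(R_\a^J)$ exhaust $\Ho(Q^J)$ and $\Ho(R^J)$. Hence $\Theta e$ is levelwise an equivalence, and $\HO(Q)\simeq\HO(R)$.

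Suppose that $Q\simeq R$, so that $\mc P(E^0)\simeq\mc P(E^c)$ by Lemma \ref{rigid}. The projection $E^0\to\lambda$ identifies $\Ho(\mc P(E^0))$ with the ordinary category $\mc P(\lambda)$. The zero section of $E^0$ therefore induces a section of $\mc P(E^0)\to\Ho(\mc P(E^0))$. So $\mc P(E^c)\to\Ho(\mc P(E^c))$ has a section too. It follows that $\Ho(\eta):\lambda\to\Ho(R)$ lifts to $R$, that is, $(E^c)^\natural\to\lambda$ has a section. By Lemma \ref{envelope}(4), so does $E^c\to\lambda$. This contradicts $c\ne0$.
\end{proof}

\begin{remark}
With $\Phi$ omitted, the same proof gives $\HO(E^0)\simeq\HO(E^c)$ for every regular $\kappa$, where $\lambda=\max(\kappa,\aleph_2)$. Only $E^0$ admits a section of the functor to its homotopy category. So Corollary \ref{determine} is sharp for all $\kappa$.
\end{remark}

The action also yields a stable form of the failure in Theorem \ref{compact}(1).

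\begin{prop}\label{phantom}
If $\kappa$ is inaccessible but not weakly compact, there is a locally small $\kappa$-bicomplete stable quasicategory $C$ of size $\kappa$, and a nonidentity automorphism $\theta$ of $\id_C$ in $\Ho(C^C)$, such that $\HO(\theta)$ is the identity.
\end{prop}

\begin{proof}
The proof of Theorem \ref{compact} gives $A$ on $\kappa$ with $\dlim^1A\ne0$ and with values of cardinality less than $\kappa$. Put $C=\Phi E^0$. Let $\Gamma$ be the space of sections of $E^0$, let $s$ be the zero section, and choose a nontrivial loop $\ell\in\pi_1(\Gamma,s)$. The action gives a map $\Gamma\to\Map(C,C)$, which sends $\ell$ to an automorphism $\theta$ of $\id_C$. The restriction of $\theta$ to $\Phi(E^0_{\le\a})$ comes from a loop in the simply connected space $Y^0_\a$, so it is trivial. Hence $\HO(\theta)$ is the identity.

On the other hand, $\theta*\eta s$ is the image of $\ell$ in $\pi_1\Map(\kappa,C)$. By Lemma \ref{envelope}(4), $\Gamma$ is a retract of the space of sections of $(E^0)^\natural$. The latter is a fiber of $\Map(\kappa,C)\to\Map(\kappa,\Ho(C))$, whose base is a 1-type, so its fundamental group injects into that of $\Map(\kappa,C)$. Thus $\theta$ is nontrivial.
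\end{proof}

\subsection*{No model}

To exclude a model, we need an invariant of quasicategories which can be read from the prederivator.

\begin{lemma}\label{finitary}
Suppose that $\HO(W)\simeq\HO(W')$. If $|h_2W'|$ is contractible, then so is $|h_2W|$.
\end{lemma}

\begin{proof}
Restrict to $\twocat{HFin}$. By Proposition \ref{local}, the equivalence and its inverse are represented by local maps $f$ and $g$. Let $K\subset W$ and $L\subset W'$ be finite, with $f_K(K)\subset L$. Then $g_Lf_Kp_K\iso p_K$ in $\Ho(W^{P_K})$, so $g_Lf_K$ is isomorphic to the inclusion of $K$.

Extend $\Omega=|h_2(-)|$ to all simplicial sets by Joyal fibrant replacement. It preserves filtered colimits. So any map $S^n\to\Omega(W)$ factors through $\Omega(K)$ for some finite $K\subset W$. Its composite with $\Omega(f_K)$ is null in $\Omega(W')$, hence null in $\Omega(L)$ for a large enough finite $L$. Applying $\Omega(g_L)$ shows that the original map is null. Also $W$ is nonempty, because $W'$ is.
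\end{proof}

\begin{proof}[Proof of Theorem \ref{nomodel}]
Let $\lambda=\max(\kappa,\aleph_3)$, and choose $A$ and $0\ne c\in\dlim^4A$ by Theorem \ref{nonzero}, using part (2) for the locally small statement. Let $Z=E^c$ be the right fibration of Definition \ref{gerbe} with $n=3$. Its nonempty mapping spaces are simply connected, so $h_2Z\simeq\lambda$. Choose a cover $P\to Z$ by a poset of cardinality at most $\lambda$, and regard $P$ as lying over $\lambda$. For $z\in Z$, put
\[E(z)=P\times_ZZ_{/z}.\]

Suppose that $z$ lies over $\b$. The right fibration $E(z)\to P$ has fibers $K(A_\a,2)$ at the points over $\a\le\b$, and empty fibers elsewhere. So $\Ho(E(z))\simeq P_{\le\b}$, and Lemma \ref{envelope}(4) applies to $E(z)$. Since $Z_{/z}\simeq[0,\b]$, every morphism $z\to z'$ induces a fully faithful functor $E(z)\to E(z')$. For $\a\le\b$, the map $E(z)_{\ge\a}\to(Z_{/z})_{\ge\a}$ is a base change of the cover, and its target has a terminal object. Therefore
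\begin{equation}\label{contractible}
|h_2E(z)^\natural_{\ge\a}|\simeq|E(z)_{\ge\a}|\simeq *\qquad(\a\le\b).
\end{equation}

We first construct $\D$. Choose $z_\b$ over each $\b$, and put $C_\b=\Phi E(z_\b)$. After passing to the homotopy 2-category of quasicategories, the functor $z\mapsto\Phi E(z)$ factors through $h_2Z\simeq\lambda$. So we have functors $t_{\gamma\b}:C_\b\to C_\gamma$ for $\b\le\gamma$, and invertible 2-cells $t_{\delta\gamma}t_{\gamma\b}\iso t_{\delta\b}$ satisfying the cocycle condition in that 2-category. Let $\D(J)$ have as objects the pairs $(\b,X)$ with $X\in\Ho(C_\b^J)$, and put
\[\D(J)\big((\b,X),(\b',X')\big)=\colim_{\gamma\ge\b,\b'}\ \Ho(C_\gamma^J)(t_{\gamma\b}X,\,t_{\gamma\b'}X').\]
Precomposition makes $\D$ a prederivator. By Lemma \ref{envelope}(1), each $\HO(C_\b)\to\D$ is levelwise fully faithful. A diagram lies in its essential image as soon as all its vertices do.

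Each $\HO(C_\b)$ is a strong stable derivator, and the transition morphisms commute with left and right Kan extensions. So these Kan extensions define adjoints to the restriction functors of $\D$. Each instance of the remaining axioms involves fewer than $\kappa$ objects, and can be checked in a single $\HO(C_\b)$. Thus $\D$ is a strong stable derivator. Its size and local smallness follow from Lemma \ref{envelope}(2). Finally, by naturality of $\eta$, the functors $\Ho(\eta):P_{\le\b}\to\Ho(C_\b)$ assemble to a functor $j:P\to\D([0])$.

Now suppose that $\D\simeq\HO(M)$. Regard $j$ as a functor to $\Ho(M)$, and put
\[W=M\times_{\Ho(M)}P.\]
Fix $\a\le\b$. The functor $\Ho$ preserves fiber products over ordinary categories, since these have discrete mapping spaces. So $\Ho(W_{[\a,\b]}^J)$ is equivalent, pseudonaturally in $J$, to the pseudo-pullback of
\[\D(J)\longrightarrow\D([0])^J\longleftarrow(P_{[\a,\b]})^J,\]
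where the first arrow takes underlying diagrams. All diagrams occurring in this pullback have their vertices in the image of $C_\b$, so we may replace $\D$ by $\HO(C_\b)$. This shows that
\[\HO(W_{[\a,\b]})\simeq\HO\big(E(z_\b)^\natural_{\ge\a}\big).\]
By \eqref{contractible} and Lemma \ref{finitary}, $|h_2W_{[\a,\b]}|$ is contractible. Passing to the colimit over $\b$, so is $|h_2W_{\ge\a}|$.

The projection $W\to P$ factors through $h_2W$, and gives maps
\[|h_2W_{\ge\a}|\to|P_{\ge\a}|\to|Z_{\ge\a}|,\]
natural in $\a$. The presheaf $\a\mapsto|Z_{\ge\a}|$ is the presheaf classifying the right fibration $Z\to\lambda$, namely $Y^c$. So $Y^c$ receives a map from a presheaf of contractible spaces, and $\holim Y^c$ is nonempty. This contradicts $c\ne0$.
\end{proof}

\end{document}
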